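\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\toto}{\rightrightarrows}

\title{Internal Parameterization of Quotients beyond the Hyperconnected Case}
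\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hora parameterized the hyperconnected quotients of a topos by the internal filters of a colimit of monomorphisms. We extend this to all connected geometric morphisms between Grothendieck toposes, using a family of internal semilattices built from split monomorphisms. One member of the family suffices exactly when the quotients form a set. For the set-valued representations of a finite quiver, we show that this happens exactly when a certain kind of minor is absent. In particular, the free monoid on two generators and a five-point space each give a proper class of quotients. We also list all quotients of the toposes of directed graphs and of simplicial sets.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The first of Lawvere's open problems \cite{Law} concerns the \emph{quotients} of a Grothendieck topos $\E$, that is, the connected geometric morphisms out of $\E$. It asks whether they can form a proper class. It also asks whether they can be described inside $\E$, in the way that Lawvere--Tierney topologies describe subtoposes.

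Hora \cite[Theorem 4.1]{Hor24} gave such a description for hyperconnected quotients, which Rosenthal \cite{Ros} had described externally. They correspond to the internal filters of the \emph{local state classifier} $\Xi$, the colimit of all monomorphisms of $\E$. When $\E$ is Boolean, this accounts for every quotient. The theory of $\Xi$ is developed further in \cite{Men,Hor25}.

Less is known about general quotients. El Bashir and Velebil \cite{EV} described the essential quotients of presheaf toposes. Hora and Kamio \cite{HK} classified the quotients of the topos of $\N$-sets and proposed directed graphs as a next case. Kamio and Hora \cite{KH} then answered Lawvere's first question: the presheaf topos on the free monoid with countably infinitely many generators has a proper class of quotients. Thus no single object can parameterize the quotients of every Grothendieck topos. Two questions remain: what replaces $\Xi$ in general, and when is one object enough?

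\medskip
Our main theorem answers the first question. For each \emph{admissible} cardinal $\kappa$ (there are arbitrarily large ones), let $\Theta_\kappa$ be the colimit of the split monomorphisms between objects of cardinality less than $\kappa$. It is an internal semilattice with a canonical epimorphism onto $\Xi$.

\begin{theorem*}[\ref{main}]
For a Grothendieck topos $\E$ and an admissible $\kappa$, there are bijections between
\begin{enumerate}
\item the $\kappa$-generated quotients of $\E$,
\item the effective internal filters of $\Theta_\kappa$, and
\item the effective internal semilattice homomorphisms $\Theta_\kappa\to\Omega$.
\end{enumerate}
Every quotient that is a Grothendieck topos is $\kappa$-generated for some $\kappa$. The hyperconnected quotients correspond to the homomorphisms that factor through $\Xi$, all of which are effective. One $\kappa$ serves for all quotients if and only if the quotients form a set.
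\end{theorem*}

This contains Hora's theorem for Grothendieck toposes. Its last sentence shows that some $\Theta_\kappa$ parameterizes all quotients whenever any object of $\E$ does. Replacing monomorphisms by split monomorphisms is one of the variations suggested in \cite[Section 6]{Hor24}, and our use of filters follows that paper.

Our second theorem, whose proof is longer, answers the second question for free categories on finite quivers. A \emph{minor} of a quiver is obtained by contracting arrows and bypassing vertices (Definition \ref{minor}). We write $\cc=2^{\aleph_0}$.

\begin{theorem*}[\ref{dichotomy}]
Let $Q$ be a finite quiver. If some minor of $Q$ has a vertex that is the source of a loop and of a second arrow, then $\Set^Q$ has a proper class of quotients. Otherwise $\Theta_{\cc^+}$ parameterizes all quotients of $\Set^Q$.
\end{theorem*}

This goes beyond the earlier results in three respects. First, it lowers the number of generators in the example of \cite{KH} from infinitely many to two, which is optimal by \cite{HK}. For this we adapt the method of \cite{KH} and add a way to encode infinitely many operations in two arrows. Second, it yields proper classes of quotients for localic toposes, where $\Xi$ is terminal. Examples are a five-point space and every manifold of dimension at least two. Third, it parameterizes all quotients for infinitely many non-Boolean toposes, including that of directed graphs.

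\subsection*{Overview}
Section \ref{prelim} fixes terminology and deals with size. Section \ref{classifier} introduces $\Theta_\kappa$, and Section \ref{param} proves the main theorem. Section \ref{quivers} proves the theorem on quivers. Section \ref{examples} gives applications, and Section \ref{conclusion} states what remains open. Appendix \ref{appendix} constructs the rigid algebras used in Section \ref{quivers}.

\section{Terminology and preliminaries}\label{prelim}

\subsection{Quotients and sublogoi}
We work in ZFC. Let $\E=\Sh(\C,J)$ for a small site $(\C,J)$. Borrowing from the terminology of \cite{AJ}, we call a replete full subcategory of $\E$ a \emph{sublogos} if it is closed under finite limits and small colimits. A sublogos contains the images of its morphisms, and the retracts and complemented subobjects of its objects.

We identify a quotient with the essential image of its inverse image functor. The quotients are then the coreflective sublogoi. The hyperconnected ones are those closed under subobjects \cite[A4.6]{Joh}.

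\subsection{Generation by small objects}
The \emph{cardinality} of a presheaf $X$ is $\sum_c|X(c)|$. We call $X$ \emph{$\kappa$-small} if its cardinality is less than $\kappa$. An uncountable regular cardinal $\kappa$ is \emph{admissible} if $\C$ has fewer than $\kappa$ morphisms and sheafification preserves $\kappa$-smallness.

If $\lambda$ is infinite and $\C$ has at most $\lambda$ morphisms, then $(2^\lambda)^+$ is admissible, as one sees by counting sieves and matching families. From now on $\kappa$ is admissible, and $\E_\kappa$ denotes the full subcategory of $\kappa$-small sheaves.

The category $\E_\kappa$ is essentially small. It is closed under finite limits, subobjects, quotient objects, and \emph{$\kappa$-small colimits}, meaning colimits of diagrams with fewer than $\kappa$ morphisms. Every sheaf is the union of its $\kappa$-small subobjects. Every epimorphic family onto a $\kappa$-small sheaf has an epimorphic subfamily of size less than $\kappa$, since each element is covered by a single sieve.

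\begin{definition}[$\kappa$-generated sublogos]
A sublogos $\F$ is \emph{$\kappa$-generated} if each of its objects is a union of $\kappa$-small subobjects belonging to $\F$.
\end{definition}

The next lemma is a standard ind-completion argument.

\begin{lemma}[Reduction to small objects]\label{small}
The assignment $\F\mapsto\F\cap\E_\kappa$ is a bijection from the $\kappa$-generated sublogoi to the replete full subcategories of $\E_\kappa$ closed under finite limits and $\kappa$-small colimits. The sublogoi that are $\kappa$-generated for some $\kappa$ are exactly the quotients that are Grothendieck toposes. Every sublogos is an increasing union of such quotients.
\end{lemma}
\begin{proof}
Let $\D\subset\E_\kappa$ have the stated closure properties. Let $\widehat\D$ consist of the objects in which every $\kappa$-small subobject is contained in a subobject belonging to $\D$. Clearly $\widehat\D\cap\E_\kappa=\D$, and $\widehat\D$ is closed under finite products and small coproducts.

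For equalizers, take $f,g\colon X\toto Y$ in $\widehat\D$ and a $\kappa$-small subobject $S$ of their equalizer. Choose $U\subset X$ in $\D$ containing $S$, and $V\subset Y$ in $\D$ containing $f(U)\cup g(U)$. The equalizer of $U\toto V$ lies in $\D$ and contains $S$.

Next let $R\subset X\times X$ be an equivalence relation with $R,X\in\widehat\D$. A $\kappa$-small subobject of $X/R$ lies in the image of some $U\subset X$ in $\D$. This image is the quotient of $U$ by $R\cap(U\times U)\in\widehat\D\cap\E_\kappa$, so it belongs to $\D$. Hence $X/R\in\widehat\D$. In particular $\widehat\D$ is closed under images.

The equivalence relation generated by a pair $Z\toto X$ is the image in $X\times X$ of a countable coproduct of finite limits of copies of $Z$ and $X$. So $\widehat\D$ is closed under coequalizers, and is a $\kappa$-generated sublogos.

Let $\F$ be any sublogos and $\D=\F\cap\E_\kappa$. Objects of $\widehat\D$ are directed unions of objects of $\D$, so $\widehat\D\subset\F$. Equality holds if $\F$ is $\kappa$-generated: in an object of $\F$, a union of fewer than $\kappa$ subobjects from $\D$ is the image of their coproduct, and so lies in $\D$. This proves the bijection. Letting $\kappa$ grow proves the last assertion.

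A $\kappa$-generated sublogos satisfies Giraud's axioms. Its inclusion is cocontinuous, and therefore has a right adjoint. Conversely, a quotient with a generating set is $\kappa$-generated as soon as the generators are $\kappa$-small.
\end{proof}

We call $\E$ \emph{tame} if its quotients form a set, and \emph{wild} otherwise.

\begin{lemma}[Tameness]\label{tame}
The following are equivalent:
\begin{enumerate}
\item $\E$ is tame;
\item there is a $\kappa$ such that every sublogos is $\kappa$-generated;
\item the sublogoi of $\E$ form a set.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) holds, the quotients that are Grothendieck toposes are all $\kappa$-generated for a common $\kappa$. Every sublogos is a union of these, which gives (2). Lemma \ref{small} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is clear.
\end{proof}

\section{Global state classifier}\label{classifier}

\subsection{Definition and intuition}
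A hyperconnected quotient is closed under subobjects, which leads to the colimit of all monomorphisms. A general quotient is still closed under retracts, and we use this instead.

\begin{definition}[Global state classifier]
The \emph{global state classifier} $\Theta_\kappa$ is the colimit in $\E$ of the diagram formed by all objects of $\E_\kappa$ and all split monomorphisms between them. We write $\theta_A\colon A\to\Theta_\kappa$ for the colimit cocone.
\end{definition}

The colimit exists because the diagram is essentially small. As we show next, the state of an element records the pointed objects from which that element can be reached.

\subsection{Internal semilattice structure}
For $c\in\C$, consider the pairs $(A,a)$ with $A\in\E_\kappa$ and $a\in A(c)$. Put $(A,a)\le(B,b)$ if some morphism $A\to B$ sends $a$ to $b$. Let $P(c)$ be the partially ordered set obtained from this preorder. It has finite meets, given by products. Restriction of elements makes $P$ a presheaf of semilattices.

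\begin{proposition}[Structure of $\Theta_\kappa$]\label{structure}
The object $\Theta_\kappa$ is the sheafification of $P$. It is an internal semilattice, and
\[
\theta_1=\top,\qquad \theta_{A\times B}=\wedge\circ(\theta_A\times\theta_B),\qquad \theta_A\le\theta_B\circ f
\]
for all $A,B\in\E_\kappa$ and $f\colon A\to B$.
\end{proposition}
\begin{proof}
The colimit in presheaves has as its value at $c$ the set of pairs $(A,a)$, modulo the equivalence relation generated by split monomorphisms. A split monomorphism and its retraction relate two pairs in both directions of the preorder.

Conversely, suppose that $f\colon A\to B$ and $g\colon B\to A$ satisfy $f(a)=b$ and $g(b)=a$. Then the split monomorphisms $(\id,f)$ and $(g,\id)$ into $A\times B$ send $a$ and $b$ to the same element. So the presheaf colimit is $P$. The three formulas hold in $P$, and sheafification preserves colimits and finite limits.
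\end{proof}

We recall from \cite[Section 3]{Hor24} that the colimit $(\xi_X\colon X\to\Xi)_X$ of all monomorphisms of $\E$ exists. It is an internal semilattice with $\xi_1=\top$ and $\xi_{X\times Y}=\wedge\circ(\xi_X\times\xi_Y)$.

There is therefore a unique $q\colon\Theta_\kappa\to\Xi$ with $q\theta_A=\xi_A$ for all $A\in\E_\kappa$. It is a homomorphism because the maps $\theta_A\times\theta_B$ are jointly epic. It is epic because every object is a union of $\kappa$-small subobjects.

\section{Internal parameterization of quotients}\label{param}

An \emph{internal filter} of a semilattice is an upward closed subobject closed under finite meets. A subobject is a filter exactly when its characteristic map is a semilattice homomorphism to $\Omega$ \cite[Appendix A]{Hor24}.

\begin{definition}[Effective filter]
Let $\Phi$ be an internal filter of $\Theta_\kappa$. An object $X\in\E_\kappa$ is \emph{$\Phi$-covered} if $\theta_X$ factors through $\Phi$. It is \emph{$\Phi$-separated} if the equalizer of every pair $W\toto X$ with $\Phi$-covered domain is $\Phi$-covered. Let $\D_\Phi$ be the full subcategory of objects with both properties.

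We call $\Phi$, and also its characteristic map, \emph{effective} if the following hold.
\begin{itemize}
\item[(E1)] $\Phi$ is the least filter through which $\theta_X$ factors for all $X\in\D_\Phi$.
\item[(E2)] Let $(X_i\to Y)_i$ be an epimorphic family in $\E_\kappa$. If all $X_i$ lie in $\D_\Phi$ and all $X_i\times_YX_j$ are $\Phi$-covered, then $Y$ is $\Phi$-separated.
\end{itemize}
\end{definition}

\begin{theorem}[Main theorem]\label{main}
For a Grothendieck topos $\E$ and an admissible $\kappa$, there are bijections between
\begin{enumerate}
\item the $\kappa$-generated quotients of $\E$,
\item the effective internal filters of $\Theta_\kappa$, and
\item the effective internal semilattice homomorphisms $\Theta_\kappa\to\Omega$.
\end{enumerate}
The $\kappa$-small objects of the quotient corresponding to $\Phi$ are those of $\D_\Phi$. Moreover:
\begin{itemize}
\item[(a)] Every quotient that is a Grothendieck topos is $\kappa$-generated for all large $\kappa$. Every quotient is an increasing union of such quotients.
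\item[(b)] Every hyperconnected quotient is $\kappa$-generated. For each homomorphism $h\colon\Xi\to\Omega$ the composite $hq$ is effective, and these composites correspond exactly to the hyperconnected quotients.
\item[(c)] All quotients are $\kappa$-generated for a single $\kappa$ if and only if $\E$ is tame.
\end{itemize}
\end{theorem}

As in \cite{Hor24}, we first set up a broader correspondence and then restrict it.

\subsection{Broader correspondence}
A \emph{multiplicative subfunctor} assigns a subobject $r(A)\subset A$ to each $A\in\E_\kappa$. We require $f(r(A))\subset r(B)$ for every $f\colon A\to B$, together with $r(1)=1$ and $r(A\times B)=r(A)\times r(B)$.

\begin{proposition}[Filters and subfunctors]\label{broad}
The formula $r(A)=\theta_A^{-1}(\Phi)$ defines an order isomorphism between the internal filters of $\Theta_\kappa$ and the multiplicative subfunctors.
\end{proposition}
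\begin{proof}
A filter gives a multiplicative subfunctor by Proposition \ref{structure}. Since the $\theta_A$ are jointly epic, this assignment reflects the order as well as preserving it.

Conversely, let $r$ be a multiplicative subfunctor. If $m\colon A\to B$ has a retraction $p$, then
\[
r(A)\subset m^{-1}r(B)\subset p(r(B))\subset r(A).
\]
So the characteristic maps of the $r(A)$ form a cocone, which induces $\chi\colon\Theta_\kappa\to\Omega$. Precomposing with $\theta_1$ and with the jointly epic maps $\theta_A\times\theta_B$ shows that $\chi$ preserves $\top$ and $\wedge$.
\end{proof}

Let $\D\subset\E_\kappa$ be closed under finite products. Define $r_\D(A)$ to be the union of the images of all morphisms $X\to A$ with $X\in\D$. Products distribute over images and unions, so $r_\D$ is a multiplicative subfunctor. It is the least one with $r(X)=X$ for all $X\in\D$. Its filter $\Phi_\D$ is therefore the least filter through which $\theta_X$ factors for all $X\in\D$.

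\subsection{Main theorem}

\begin{lemma}[Closure properties]\label{closure}
Let $\Phi$ be any internal filter of $\Theta_\kappa$.
\begin{enumerate}
\item Finite products of $\Phi$-covered objects are $\Phi$-covered. So is any $\kappa$-small object that receives an epimorphic family from $\Phi$-covered objects.
\item Subobjects and finite products of $\Phi$-separated objects are $\Phi$-separated.
\item $\D_\Phi$ is closed under finite limits.
\end{enumerate}
\end{lemma}
\begin{proof}
An object $A$ is $\Phi$-covered exactly when $r(A)=A$, so (1) follows from Proposition \ref{broad}. In (2), the claim about subobjects is immediate, and the equalizer of a pair $W\toto X\times Y$ can be formed one coordinate at a time. For (3), the equalizer of a pair $X\toto Y$ in $\D_\Phi$ is covered because $Y$ is separated. It is separated because it is a subobject of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
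By Lemma \ref{small}, we must match the effective filters with the replete full subcategories $\D\subset\E_\kappa$ closed under finite limits and $\kappa$-small colimits.

Given such a $\D$, put $\Phi=\Phi_\D$. Taking a coproduct of fewer than $\kappa$ objects shows that the $\Phi$-covered objects are exactly the epimorphic images of objects of $\D$. We claim that $\D_\Phi=\D$.

Let $X\in\D$, let $W\toto X$ have covered domain, and choose an epimorphism $W'\to W$ with $W'\in\D$. The equalizer of $W'\toto X$ lies in $\D$, and it maps epimorphically onto the equalizer of $W\toto X$. Hence $X\in\D_\Phi$.

Conversely, let $X\in\D_\Phi$, and choose an epimorphism $X'\to X$ with $X'\in\D$. Its kernel pair is the equalizer of a pair $X'\times X'\toto X$, so it is an epimorphic image of some $R\in\D$. Then $X$ is the coequalizer of $R\toto X'$, and $X\in\D$.

The claim gives (E1). In the situation of (E2), each $X_i\times_YX_j$ is covered and is a subobject of $X_i\times X_j$, so it lies in $\D_\Phi=\D$. After passing to a subfamily of size less than $\kappa$, the object $Y$ is a $\kappa$-small colimit of the $X_i$ and the $X_i\times_YX_j$. So $Y\in\D$, and (E2) holds.

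Now let $\Phi$ be effective. By Lemma \ref{closure}, $\D_\Phi$ is closed under finite limits, and $\kappa$-small colimits of its objects are covered. It remains to see that these colimits are separated.

For a coproduct, apply (E2) to the coprojections. Their pairwise pullbacks are summands or initial, hence covered. For the coequalizer $Y$ of a pair $Z\toto X$ in $\D_\Phi$, the kernel pair $X\times_YX$ receives an epimorphic family from finite limits of copies of $Z$ and $X$. It is therefore covered, and (E2) applies again.

Finally, (E1) says that $\Phi=\Phi_{\D_\Phi}$. So the two constructions are mutually inverse. Statements (a) and (c) follow from Lemmas \ref{small} and \ref{tame}.

For (b), let $\Phi$ be the filter of $hq$. Since $\xi$ is a cocone under all monomorphisms, its subfunctor satisfies $r(A)=A\cap r(B)$ whenever $A\subset B$. Hence subobjects of covered objects are covered. Every object is then separated, and (E2) is trivial. Also $r(A)\in\D_\Phi$ for each $A$, so $r=r_{\D_\Phi}$, which is (E1). As $\D_\Phi$ is closed under subobjects, so is $\widehat{\D_\Phi}$.

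Conversely, let $\F$ be hyperconnected. It is closed under subobjects, hence $\kappa$-generated, and it is closed under quotient objects. So each $X\in\E$ has a largest subobject $GX$ in $\F$, and $GX=X\cap GY$ whenever $X\subset Y$. The characteristic maps of the $GX$ induce $h\colon\Xi\to\Omega$. On $\E_\kappa$ we have $G=r_{\F\cap\E_\kappa}$, so $hq$ is the homomorphism corresponding to $\F$. Since $q$ is an epic homomorphism, $h$ is a homomorphism too.
\end{proof}

\begin{example}[Toy example: functions]
Let $\E$ be the topos of functions $X_0\to X_1$. Here $\Xi$ is terminal. The elements of $X_0$ all have the same global state. An element of $X_1$ has one of three states, in decreasing order: it has a preimage; it has none, but $X_0\ne\emptyset$; or $X_0=\emptyset$. So $\Theta_\kappa$ has three filters.

The largest filter gives $\E$. For the smallest, the covered objects are the surjections and $\D_\Phi$ consists of bijections. It gives the quotient $\Set$, which is not hyperconnected. The middle filter violates (E2): there are two maps from the covered object $(1\to2)$ to $1+1$ whose equalizer $(\emptyset\to1)$ is not covered.
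\end{example}

\section{Quotients for finite quivers}\label{quivers}

For a finite quiver $Q$, an object $X$ of $\Set^Q$ consists of a set $X(v)$ for each vertex and a function $x\mapsto ex$ for each arrow $e$. This is a presheaf topos on a countable category, so every uncountable regular cardinal is admissible. For a subobject $A\subset X$, we write $X/A$ for the pushout of $1\leftarrow A\to X$. It has a base point $*$ at each vertex.

\begin{definition}[Minor]\label{minor}
For an arrow $e$ that is not a loop, the \emph{contraction} $Q/e$ deletes $e$ and identifies its endpoints. For a vertex $w$ without loops, the \emph{bypass} $Q\setminus w$ deletes $w$ and its arrows, and adds one arrow $v\to u$ for each path $v\to w\to u$. A \emph{minor} of $Q$ is the result of zero or more such operations. A vertex is \emph{critical} if it is the source of a loop and of at least one other arrow.
\end{definition}

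\begin{theorem}[Dichotomy]\label{dichotomy}
Let $Q$ be a finite quiver. If some minor of $Q$ has a critical vertex, then $\Set^Q$ is wild. Otherwise every sublogos of $\Set^Q$ is $\cc^+$-generated, and so the quotients of $\Set^Q$ correspond bijectively to the effective filters of $\Theta_{\cc^+}$.
\end{theorem}

\subsection{Passing to minors}

\begin{lemma}[Inheritance]\label{inherit}
Let $\rho\colon\E\to\E'$ be a functor between Grothendieck toposes that preserves finite limits and small colimits. If $\rho$ is fully faithful and $\E'$ is tame, then $\E$ is tame. If $\rho$ is essentially surjective and $\E$ is tame, then $\E'$ is tame.
\end{lemma}
\begin{proof}
In the first case, taking essential images is injective on sublogoi. In the second case, taking preimages is injective on sublogoi. Now use Lemma \ref{tame}.
\end{proof}

The topos $\Set^{Q/e}$ is equivalent to the sublogos of $\Set^Q$ on which $e$ acts bijectively.

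There is also a restriction functor $X\mapsto X|$ from $\Set^Q$ to $\Set^{Q\setminus w}$, which preserves limits and colimits. It has a functorial section $Z\mapsto\widetilde Z$. Here $\widetilde Z(w)$ is the image of
\[
\coprod_{e\colon v\to w}Z(v)\longrightarrow\prod_{e'\colon w\to u}Z(u),
\]
the map whose components are given by the added arrows. By Lemma \ref{inherit}, if $\Set^Q$ is tame then so is the topos of every minor of $Q$.

\subsection{Wild quivers}
We use finitary functors $T$ from nonempty sets to sets. Appendix \ref{appendix} recalls them, along with the support $\supp t$ of an element $t\in T(S)$. We regard a tuple $s\in S^n$ as a function $n\to S$, and apply functions to tuples coordinatewise.

\begin{proposition}[A critical vertex forces wildness]\label{wild}
If $Q$ has a critical vertex, then $\Set^Q$ is wild.
\end{proposition}
\begin{proof}
Let $L$ be the quiver with a loop $a$ at a vertex $w$ and one more arrow $b\colon w\to u$, where $u\neq w$. Let $S$ be an infinite set with $|S|^{\aleph_0}=|S|$. Such sets can be arbitrarily large. Take the countable set $\M$ of operations on $S$ from Proposition \ref{rigid}.

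Choose functions $m_i\colon S\to S$ for $i\in\Z$ as follows.
\begin{itemize}
\item The $m_i$ with $i<0$ enumerate $\M$.
\item If $i\ge0$ is a square, then $m_i=\id$.
\item For the positive non-squares $i$, the $m_i$ are injections with pairwise disjoint images.
\end{itemize}
Define $X\in\Set^L$ by $X(w)=R:=\Z\times S$, $X(u)=S$, and
\[
a(k,x)=(k+1,x),\qquad b(k,x)=m_k(x).
\]
For $i\in\Z$ put $\beta_i=ba^i$, so that $\beta_i(k,x)=m_{i+k}(x)$. Let $j\colon S\to R$ be $j(x)=(0,x)$.

\emph{Claim.} For $n\ge1$ and finitary $T$, every morphism $X^n\to T\circ X$ has the form $x\mapsto T(x)(\sigma)$ for a unique $\sigma\in T(n)$.

Uniqueness follows by evaluating at an injective tuple. For existence, let the morphism have components $f\colon R^n\to T(R)$ and $g\colon S^n\to T(S)$. Since $a$ is bijective, $g(\beta_ix)=T(\beta_i)f(x)$ for all $i\in\Z$ and $x\in R^n$.

Fix $s\in S^n$ and put $t=f(js)$. For every square $i$ we have $\beta_ij=\id$, and so $g(s)=T(\beta_i)t$. Choose a square $i$ so large that, for each $(k,x)\in\supp t$ with $k\ne0$, the number $i+k$ is a positive non-square and the image of $m_{i+k}$ misses the finite set
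\[
\supp g(s)\cup\{y:(0,y)\in\supp t\}.
\]
Then $\beta_i$ is injective on $\supp t$, so $\supp g(s)=\beta_i(\supp t)$ by Lemma \ref{support}. By the choice of $i$, no $(k,x)$ with $k\ne0$ can lie in $\supp t$.

Thus $j\beta_0$ is the identity on $\supp t$, and $t=T(j\beta_0)t=T(j)g(s)$. For every $i\in\Z$ we obtain
\[
g(m_is)=g(\beta_ijs)=T(\beta_i)t=T(m_i)g(s).
\]
Proposition \ref{rigid} now gives $\sigma\in T(n)$ with $g(s)=T(s)(\sigma)$ for all $s$.

For $x\in R^n$, the elements $f(x)$ and $T(x)(\sigma)$ have the same image under every $T(\beta_i)$. Since the gaps between squares grow, some $\beta_i$ is injective on the union of their supports. Choose $\psi\colon S\to R$ such that $\psi\beta_i$ is the identity on that union. Applying $T(\psi)$ gives $f(x)=T(x)(\sigma)$, which proves the claim.

The functor $T\mapsto T\circ X$ preserves finite limits and small colimits. Every finitary functor is a colimit of powers $(-)^n$, so the claim shows that this functor is fully faithful. Its essential image is therefore a sublogos $\F_X$ of $\Set^L$.

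A monomorphism $T\circ X\to X$ comes from a natural transformation $T\to\mathrm{Id}$. The only subfunctors of $\mathrm{Id}$ are the empty one and $\mathrm{Id}$ itself. So the only subobjects of $X$ in $\F_X$ are $\emptyset$ and $X$.

A critical vertex gives a map of quivers $L\to Q$ that is injective on arrows, although it may identify $w$ and $u$. Since $|R|=|S|$, the object $X$ is isomorphic to the restriction of some $Y\in\Set^Q$. Indeed, put $S$ at every vertex, transport $a$ and $b$ along a bijection $R\cong S$, and let the other arrows act as identities.

The preimage of $\F_X$ is a sublogos of $\Set^Q$ containing $Y$. If it is $\kappa$-generated, then $X$ is a union of $\kappa$-small subobjects in $\F_X$, which forces $|S|<\kappa$. As $S$ can be arbitrarily large, $\Set^Q$ is wild by Lemma \ref{tame}.
\end{proof}

\subsection{Tame quivers}
Fix a sublogos $\F$ of $\Set^Q$. An arrow is \emph{$\F$-injective} if it acts injectively on every object of $\F$. We define \emph{$\F$-surjective} and \emph{$\F$-bijective} likewise.

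A vertex $w$ without loops is \emph{free} if no arrow into $w$ is $\F$-surjective and no arrow out of $w$ is $\F$-injective. Let $S_w$ be the terminal object with one extra element at $w$. The first lemma removes a free vertex.

\begin{lemma}[Free vertices]\label{free}
Suppose that $w$ is free.
\begin{enumerate}
\item The object $S_w$ belongs to $\F$.
\item The objects $X|$ with $X\in\F$ form a sublogos $\F'$ of $\Set^{Q\setminus w}$.
\item Let $X\in\F$ and let $Z\subset X|$ belong to $\F'$. Let $N\subset X(w)$ be a set that every arrow out of $w$ maps into $Z$. Then the subobject of $X$ generated by $Z\cup N$ belongs to $\F$.
\end{enumerate}
In particular, if $\F'$ is $\kappa$-generated, then so is $\F$.
\end{lemma}
\begin{proof}
Call an element at $w$ \emph{fresh} if it is not in the image of any arrow. Call two elements at $w$ \emph{twins} if they have the same image under every arrow out of $w$.

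(1) For each arrow $e$ out of $w$, choose $Y_e\in\F$ on which $e$ is not injective. The pointed object $(Y_e\times Y_e)/\Delta$ has an element at $w$, other than $*$, that $e$ sends to $*$. Let $Y\in\F$ be the smash product of these finitely many pointed objects and of $1+1$. Then $Y$ has an element $y\ne*$ at $w$ that is a twin of $*$.

For each arrow $e$ into $w$, choose $X_e\in\F$ and $x_e\in X_e(w)$ outside the image of $e$. In $X=Y\times\prod_eX_e$, the element $x=(y,(x_e))$ is fresh and has the twin $x'=(*,(x_e))\ne x$. Sending $x$ to $x'$ and fixing everything else is an endomorphism of $X$. Its equalizer with the identity is $X\setminus\{x\}$. Hence $S_w\cong X/(X\setminus\{x\})$ lies in $\F$.

We deduce that $\F$ is closed under two operations. The first removes any set of fresh elements from $X$. The result is the fibre over the base point of the map $X\to S_w$ that sends exactly those elements to the extra element.

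The second identifies all twins, producing an object $X^{\mathrm{sep}}$. To see that it stays in $\F$, note that $X\times S_w$ is $X$ with a fresh twin $x^+$ added for every $x\in X(w)$. Choose a representative of each class of twins. Define $X\times S_w\to X$ to be the identity on $X$ and to send $x^+$ to the representative of $x$. Its coequalizer with the projection is $X^{\mathrm{sep}}$.

(2) For $X\in\F$, the object $\widetilde{X|}$ is obtained by removing all fresh elements and then identifying twins. Hence $\F'=\{Z:\widetilde Z\in\F\}$. Every diagram in $\F'$ therefore lifts to $\F$. Restricting the finite limit or colimit of the lift proves (2).

(3) There is a natural inclusion $\widetilde Z\to X^{\mathrm{sep}}$. The object
\[
H=\bigl(X^{\mathrm{sep}}\sqcup_{\widetilde Z}X^{\mathrm{sep}}\bigr)^{\mathrm{sep}}
\]
lies in $\F$. Consider the equalizer of the two canonical maps $X\toto H$. Away from $w$ it is $Z$. At $w$ it consists of the elements that every arrow out of $w$ maps into $Z$. Removing its fresh elements outside $N$ leaves the subobject generated by $Z\cup N$.

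For the last assertion, let $x$ be an element of $X\in\F$. If $x$ is not at $w$, take $N=\emptyset$ and a $\kappa$-small $Z$ in $\F'$ containing $x$. If $x$ is at $w$, take $N=\{x\}$ and a $\kappa$-small $Z$ in $\F'$ containing the finitely many images of $x$. In both cases (3) gives a $\kappa$-small subobject in $\F$ that contains $x$.
\end{proof}

The second lemma treats the case in which every element has at most one ``parent''.

\begin{lemma}[Pruning]\label{prune}
Suppose that there is a bijection $\varepsilon$ from the vertices of $Q$ to its arrows with the following property. For each $v$, either $\varepsilon(v)$ has source $v$, or it has target $v$ and is $\F$-injective. Then $\F$ is $\cc^+$-generated.
\end{lemma}
\begin{proof}
Call $v$ and $\varepsilon(v)$ \emph{forward} if $\varepsilon(v)$ has source $v$, and \emph{backward} otherwise.

\emph{Step 1: parents and cones.} Let $Y\in\F$ and $x\in Y(v)$. If $v$ is forward, put $\pi x=\varepsilon(v)x$. If $v$ is backward, let $\pi x$ be the unique preimage of $x$ under $\varepsilon(v)$, when one exists. For any element $y$ and any arrow $e$ that acts on it, we have $ey=\pi y$ if $e$ is forward, and $y=\pi(ey)$ if $e$ is backward.

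Suppose that $x$ is not periodic under $\pi$. Its \emph{cone} $D(x)$ is the set of $y$ with $\pi^ky=x$ for some $k\ge0$. This $k$ is unique, and we call the pair (vertex of $y$, $k$) the \emph{address} of $y$. Let $K(x)$ be the set of addresses occurring in $D(x)$. There are at most $\cc$ possible address sets.

Suppose also that $x$ lies at a forward vertex. By the description of the arrows above, the only action of an arrow that connects $D(x)$ with its complement is $x\mapsto\pi x$. So $Y\setminus D(x)$ is a subobject. Write $D(x)_*=Y/(Y\setminus D(x))$.

Identifying the elements of $D(x)$ with equal addresses gives a quotient $T_K$ of $D(x)_*$. It depends only on $K=K(x)$. Indeed, a forward arrow lowers $k$ by one, or sends the root to $*$, and a backward arrow raises $k$ by one.

\emph{Step 2: siblings.} Call $x\ne x'$ \emph{siblings} if they are non-periodic, lie at the same vertex, and have a common parent. That vertex is then forward, because an element at a backward vertex is determined by its parent.

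The element $(x,x')$ of $Y\times Y$ is non-periodic, since its parent lies on the diagonal. Its cone $B$ consists of the pairs $(y,y')\in D(x)\times D(x')$ with equal addresses, and every such pair has $y\ne y'$.

The function $Y\times Y\to Y$ that equals $\pr_2$ on $B$ and $\pr_1$ elsewhere is a morphism, because the two projections agree at $\pi(x,x')$. Its equalizer with $\pr_1$ is the complement of $B$. Hence $B_*\in\F$.

\emph{Step 3: siblings with equal address sets.} Suppose in addition that $K(x)=K(x')=K$. Then $B$ has address set $K$. The two roots in $B_*\sqcup_1B_*\in\F$ are siblings, and their cones are copies of $B$. By Step 2, $\F$ contains $B'_*$, where $B'$ is the set of pairs of elements of $B$ with equal addresses. The coequalizer of the two projections $B'_*\toto B_*$ is $T_K$. So $T_K\in\F$.

\emph{Step 4: pruning.} Let $X\in\F$ and let $x_0$ be an element of $X$. Connected components are complemented, so we may assume that $X$ is connected. Let $\Sigma$ be the countable set of iterates $\pi^kx_0$, $k\ge0$. By connectedness, every element has an iterate in $\Sigma$. In particular, elements outside $\Sigma$ are non-periodic.

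Call $x\notin\Sigma$ \emph{redundant} if it has a sibling $x'\notin\Sigma$ with $K(x')=K(x)$. Let $N$ be the set of redundant $x$ for which no $\pi^kx$ with $k\ge1$ is redundant. The cones $D(x)$ for $x\in N$ are pairwise disjoint and miss $\Sigma$. They contain all redundant elements, since each element reaches $\Sigma$ in finitely many steps.

By Step 3, the wedge $\bigvee_{x\in N}T_{K(x)}$ lies in $\F$. Map $X$ to it by sending each $D(x)$ to its own summand by addresses, and everything else to $*$. This is a morphism, because $\pi x$ lies outside all these cones for $x\in N$. Its fibre $X'$ over the base point lies in $\F$ and contains $x_0$.

The subobject $X'$ is closed under $\pi$ and has no redundant elements. So any two siblings in $X'\setminus\Sigma$ have different address sets. Each element of $X'$ therefore has at most $\cc$ preimages under $\pi$ in $X'$. Since every element reaches $\Sigma$, we conclude that $|X'|\le\cc$.
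\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
The first assertion follows from Proposition \ref{wild} and Lemma \ref{inherit}. For the second, assume that no minor of $Q$ has a critical vertex, and let $\F$ be a sublogos. We use induction on the number of vertices, the empty quiver being trivial.

If some arrow $e$ that is not a loop is $\F$-bijective, then $\F$ is a sublogos of $\Set^{Q/e}$, and the induction hypothesis applies. If some vertex is free, use Lemma \ref{free} and the induction hypothesis. So assume that neither happens. We construct the bijection $\varepsilon$ of Lemma \ref{prune} on each connected component $Q_0$ of $Q$.

Contracting a spanning tree of $Q_0$ leaves one vertex, which can carry at most one loop. So the underlying graph of $Q_0$ is a tree or has exactly one cycle.

In the latter case, every arrow off the cycle points towards the cycle. For if $b$ pointed away from it, contracting all of a spanning tree except $b$ would make the source of $b$ critical. Consequently each vertex off the cycle is the source of exactly one arrow.

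If the cycle is a loop, every vertex of $Q_0$ is the source of exactly one arrow, and we let $\varepsilon(v)$ be that arrow.

Otherwise $Q_0$ has no loops. As no vertex is free, we can choose for each $v$ an arrow $\alpha(v)$ that either enters $v$ and is $\F$-surjective, or leaves $v$ and is $\F$-injective. An arrow chosen at both ends would be $\F$-bijective, so $\alpha$ is injective. Hence $Q_0$ is not a tree, and $\alpha$ is a bijection.

The vertices off the cycle meet only arrows off the cycle, and there are equally many of each. So $\alpha$ matches the vertices of the cycle with the arrows of the cycle.

For $v$ off the cycle, let $\varepsilon(v)$ be the arrow leaving $v$. For $v$ on the cycle, let $\varepsilon(v)$ be the arrow of the cycle at $v$ other than $\alpha(v)$. This arrow is $\alpha(v')$, where $v'$ is its other endpoint. If its source is not $v$, then it leaves $v'$, and so it is $\F$-injective.

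Thus $\varepsilon$ is a bijection of the required kind, and $\F$ is $\cc^+$-generated by Lemma \ref{prune}. The statement about filters follows from Theorem \ref{main}.
\end{proof}

\section{Examples and applications}\label{examples}

\subsection{Small quivers}

\begin{corollary}[Free monoids]
For finite $n$, the topos of actions of the free monoid on $n$ generators has a proper class of quotients if and only if $n\ge2$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{dichotomy} to the quiver with one vertex and $n$ loops.
\end{proof}

\begin{example}[Paths, cycles and stars]
Paths and cycles with any orientation give tame toposes, because their minors are cycles or disjoint unions of paths. So do quivers in which at most one arrow leaves each vertex, because this condition passes to minors. A connected quiver with two independent cycles gives a wild topos.

A tree can also give a wild topos. Consider a star with $m$ arrows into the centre and $n$ arrows out of it. Its minors are stars with at most $m$ and $n$ such arrows, together with the minors of the complete bipartite quivers obtained by bypassing their centres. The quiver $K_{m,n}$ has $(m-1)(n-1)$ independent cycles when $m,n\ge1$. It follows that the star gives a tame topos exactly when $\min(m,n)\le1$ or $m=n=2$.
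\end{example}

\begin{example}[Gluing two Boolean toposes]
In the proof of Proposition \ref{wild}, the loop acts bijectively on every object of $\F_X$. So the topos of functions from a $\Z$-set to a set is already wild. It has an open subtopos $\Set$ whose closed complement is the topos of $\Z$-sets. Thus the tameness of Boolean toposes proved in \cite{Hor24} can fail after a single gluing.
\end{example}

\subsection{Localic toposes}
A \emph{theta graph} is the union of three arcs that meet exactly in their two common endpoints.

\begin{corollary}[Wild spaces]
There is a five-point space whose sheaf topos has a proper class of quotients. The same holds for every space containing a theta graph, and in particular for every nonempty manifold of dimension at least two.
\end{corollary}
\begin{proof}
Let $Y$ be a theta graph, and collapse each of its three open arcs to a point. This gives a five-point space $B$ with $\Sh(B)\simeq\Set^{K_{2,3}}$, which is wild by Theorem \ref{dichotomy}.

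The map $Y\to B$ is an open surjection with connected fibres. For \'etale spaces $A,A'$ over $B$, a map $Y\times_BA\to A'$ over $B$ is therefore constant on the fibres of the open surjection $Y\times_BA\to A$. It descends uniquely to $A$. So $\Sh(B)\to\Sh(Y)$ is fully faithful.

Restriction of sheaves to a subspace is essentially surjective. Both remaining claims now follow from Lemma \ref{inherit}.
\end{proof}

\subsection{The topos of directed graphs}
Let $Q$ be the quiver $s,t\colon E\toto V$. Contracting $s$ or $t$ gives two embeddings of the topos of $\N$-sets into $\Set^Q$. The quotients of the topos of $\N$-sets are listed in \cite{HK}, so the following result completes the classification for directed graphs.

\begin{proposition}[Quotients of directed graphs]
Apart from the quotients of these two copies of the topos of $\N$-sets, the topos of directed graphs has exactly two quotients: itself, and the graphs all of whose edges are loops.
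\end{proposition}
\begin{proof}
Both classes are sublogoi, hence quotients by Theorem \ref{dichotomy}. Let $\F$ be a sublogos for which neither $s$ nor $t$ is $\F$-bijective. We first show that $\F$ contains the graph $V_0$ with one vertex and no edges.

If neither arrow is $\F$-surjective, then $S_V\in\F$ by Lemma \ref{free}, and $V_0$ is a component of $S_V$. If neither is $\F$-injective, then $S_E\in\F$, and $V_0$ is the equalizer of its two global points.

In the remaining case we may assume by symmetry that $s$ is $\F$-injective and $t$ is $\F$-surjective. Since neither is $\F$-bijective, a product of two objects of $\F$ has a vertex $x$ with no outgoing edge and at least two incoming edges. All out-degrees are at most one, so the component of $x$ is a tree directed towards $x$. All in-degrees are positive, so this tree contains two infinite paths into $x$ that share only $x$. Map the tree onto each path by distance to $x$. The equalizer of these two endomorphisms is $V_0$.

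Since $V_0\in\F$, the vertex $V$ of $Q$ is free, and $\F'=\Set$ in Lemma \ref{free}. By part (3) of that lemma, $\F$ contains the subgraph generated by any edge of any of its objects. If some such edge is not a loop, then $\F$ contains both representables and is the whole topos. Otherwise $\F$ consists of graphs whose edges are loops. It contains all of these, since they are colimits of copies of $V_0$ and $1$.
\end{proof}

\subsection{The topos of simplicial sets}
For simplicial sets, $\Xi$ itself turns out to parameterize all quotients. Let $\G_0$ be the class of simplicial sets whose edges are all loops. For $n\ge1$, let $\G_n$ be the class with no nondegenerate simplices in dimensions $1,\dots,n$.

\begin{proposition}[Quotients of simplicial sets]
The quotients of the topos of simplicial sets are the whole topos, the classes $\G_0\supset\G_1\supset\cdots$, and the class of discrete simplicial sets. All of them are hyperconnected.
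\end{proposition}
\begin{proof}
The class $\G_0$ is defined by $d_0=d_1$ on $X_1$, and $\G_n$ by the bijectivity of $X_0\to X_n$. So the listed classes are sublogoi. They are closed under subobjects, and hence are hyperconnected quotients.

Let $\F$ be a sublogos, and let $\G$ be the smallest listed class containing it. If $\G$ is the discrete class, then $\F=\G$. Otherwise put $I=\N$ if $\G$ is the whole topos, and $I=\{m:m>n\}$ if $\G=\G_n$.

We use the Dold--Kan equivalence between simplicial vector spaces and nonnegative chain complexes \cite[III.2]{GJ}. Let $L_m$ correspond to the complex $\id\colon\mathbb F_2\to\mathbb F_2$ in degrees $m+1$ and $m$. Morphisms of simplicial sets $X\to L_m$ are the normalized $m$-cochains on $X$.

For $X\in\F$, the free simplicial vector space $\mathbb F_2[X]$ is a colimit of finite powers of $X$, so it lies in $\F$. If the normalized chain complex of $X$ has a nonzero differential from degree $m+1$ to degree $m$, then $L_m$ is a retract of $\mathbb F_2[X]$. In that case $L_m\in\F$. An edge that is not a loop thus gives $L_0\in\F$.

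Suppose that $X\in\F$ has a nondegenerate $m$-simplex $x$, with $m\ge1$. The simplex $z=(s_0x,s_1x)$ of $X\times X$ has $d_1z=(x,x)$, and each of its other faces has a degenerate coordinate. So its normalized boundary is nonzero. Hence $L_m\in\F$, and $z$ is a nondegenerate $(m+1)$-simplex. By induction, $L_m\in\F$ for all $m\in I$. The product $\prod_{m\in I}L_m$ also lies in $\F$, because $L_m$ is trivial below dimension $m$ and so the product is the union of its finite subproducts.

Let $Y\in\G$ be connected, with finitely many nondegenerate simplices. If $0\notin I$, it has just one vertex. The characteristic cochains of its nondegenerate simplices with dimensions in $I$ define a map from $Y$ to a finite product $X$ of objects $L_m$, $m\in I$.

This map is injective. Suppose that $\sigma^*x$ and $\tau^*y$ have the same image, where $\sigma,\tau$ are surjections, $x,y$ are nondegenerate, and $\dim x\ge\dim y$. If $\dim x\notin I$, both $x$ and $y$ are the unique vertex. Otherwise, the cochain of $x$ gives $(\tau\delta)^*y=x$ for every section $\delta$ of $\sigma$. This forces $\tau\delta=\id$ and $y=x$. Since every section of $\sigma$ is then a section of $\tau$, we get $\sigma=\tau$.

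For $m\in I$, take the characteristic cochain of the nondegenerate $m$-simplices of $X$ outside $Y$. These cochains define a map $X\to\prod_{m\in I}L_m$. Every nondegenerate simplex of $X$ outside $Y$ has dimension in $I$, so the fibre over $0$ is $Y$. Thus $Y\in\F$. Every object of $\G$ is a colimit of such objects $Y$, so $\F=\G$.
\end{proof}

\section{Conclusions and future works}\label{conclusion}

We extended the internal parameterization of hyperconnected quotients to all connected geometric morphisms between Grothendieck toposes. For finite quivers we determined exactly when one object suffices. Several questions remain.

First, we have no structural test for the tameness of an arbitrary Grothendieck topos. Theorem \ref{main}(c) only reformulates that property. Infinite quivers, general finite categories and $\Sh(\mathbb R)$ are natural next cases. We also do not know whether $\cc^+$ in Theorem \ref{dichotomy} can be lowered to $\aleph_1$.

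Second, we do not know whether every quotient of a Grothendieck topos is again a Grothendieck topos. This holds for tame toposes by Lemma \ref{tame}. A quotient for which it fails would be described by a sequence of filters, one for each $\kappa$, rather than by a single filter.

Third, effectiveness quantifies over $\kappa$-small objects, whereas the axioms of a Lawvere--Tierney topology are equations. It would be useful to have an equational form of it. It would also be useful to have a version of Theorem \ref{main} for the non-Grothendieck toposes that \cite{Hor24} covers.

\appendix
\section{Rigid unary algebras}\label{appendix}

This appendix follows the strategy of Kamio and Hora \cite{KH}, which combines the classifying topos of inhabited objects, pairing functions and rigid relations. We prove the form needed in Proposition \ref{wild}.

A functor $T$ from nonempty sets to sets is \emph{finitary} if each element of $T(S)$ comes from $T(A)$ for some finite nonempty $A\subset S$. These functors form a category equivalent to the topos of set-valued functors on finite nonempty sets. Finite limits and small colimits are computed pointwise, and every finitary functor is a colimit of powers $(-)^n$ with $n\ge1$.

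The following facts about supports are standard; compare \cite{Trn} and the minimal expressions of \cite{KH}.

\begin{lemma}[Supports]\label{support}
Let $T$ be finitary and $t\in T(S)$. There is a least subset $\supp t\subset S$ such that $T(\phi)t=T(\psi)t$ whenever $\phi,\psi\colon S\to S'$ agree on it. This subset is finite. We have $\supp T(\phi)t\subset\phi(\supp t)$, with equality if $\phi$ is injective on $\supp t$.
\end{lemma}
\begin{proof}
Some finite subset has the stated property, because $T$ is finitary. Suppose that $A$ and $B$ have it, and that $\phi,\psi$ agree on $A\cap B$. The function equal to $\phi$ on $A$ and to $\psi$ elsewhere agrees with $\psi$ on $B$. Hence $T(\phi)t=T(\psi)t$, and $A\cap B$ has the property too. So there is a least such subset.

The inclusion follows from the definition. If $\phi$ is injective on $\supp t$, choose $\psi$ such that $\psi\phi$ is the identity there. Then $t=T(\psi)T(\phi)t$, so $|\supp t|\le|\supp T(\phi)t|$, which gives equality.
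\end{proof}

We use the theorem of Vop\v enka, Pultr and Hedrl\'in \cite{VPH}: every set $S$ carries a binary relation such that the identity is the only function $S\to S$ preserving it.

\begin{proposition}[Rigid algebras]\label{rigid}
Let $S$ be an infinite set with $|S|^{\aleph_0}=|S|$. There is a countable set $\M$ of functions $S\to S$ with the following property. Let $T$ be finitary, let $n\ge1$, and let $g\colon S^n\to T(S)$ satisfy $g(ms)=T(m)g(s)$ for all $m\in\M$ and $s\in S^n$. Then there is $\sigma\in T(n)$ with $g(s)=T(s)(\sigma)$ for all $s$.
\end{proposition}
\begin{proof}
Let $\prec$ be a relation as in \cite{VPH}, and let
\[
U=\{(x,y,z,w)\in S^4: x=y\text{ or }z=w\}.
\]
Choose a bijection $\langle-,-\rangle\colon S^2\to S$. Let $\M$ consist of the following functions:
\begin{itemize}
\item the components $p_0,p_1,\dots$ of a bijection $S\to S^{\N}$;
\item the functions $\ell_1,\ell_2$ with $\ell_1\langle x,y\rangle=x$ and $\ell_2\langle x,y\rangle=y$;
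\item the components $u_1,u_2$ of a surjection from $S$ onto the relation $\prec$, and the components $u_3,\dots,u_6$ of a surjection $S\to U$;
\item the functions $u_i'$ with $u_i'\langle x,y\rangle=\langle x,u_iy\rangle$, for $1\le i\le6$.
\end{itemize}

We first show that any $h\colon S^n\to S$ commuting with $u_1,\dots,u_6$ is a projection. Such an $h$ preserves $\prec$ and $U$ coordinatewise.

By a standard argument of clone theory, $h$ depends on at most one variable. Otherwise, take tuples $x,y$ differing only in one coordinate with $h(x)\ne h(y)$, and tuples $z,w$ differing only in another coordinate with $h(z)\ne h(w)$. These four tuples are coordinatewise in $U$, but their values are not. So $h(s)=k(s_i)$ for some index $i$ and some $k\colon S\to S$. This $k$ preserves $\prec$, and hence $k=\id$.

Now put $\gamma(s)=\supp g(s)$. By Lemma \ref{support}, $\gamma(ms)\subset m\gamma(s)$ for all $m\in\M$. Any sequence of tuples has the form $(p_js)_{j\in\N}$ for a single tuple $s$. So the sizes $|\gamma(s)|$ are bounded. Choose $s^*$ for which $|\gamma(s^*)|$ is largest.

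For $s\in S^n$, let $z(s)=\langle s^*,s\rangle$, formed coordinatewise. Since $\gamma(s^*)\subset\ell_1\gamma(z(s))$, maximality shows that $\ell_1$ maps $\gamma(z(s))$ bijectively onto $\gamma(s^*)$. Therefore
\[
\gamma(z(s))=\{\langle x,h_x(s)\rangle: x\in\gamma(s^*)\}
\]
for uniquely determined functions $h_x\colon S^n\to S$.

We have $z(u_is)=u_i'z(s)$, so $\gamma(z(u_is))\subset u_i'\gamma(z(s))$. This says that $h_x(u_is)=u_ih_x(s)$. Each $h_x$ is thus a projection. Choose $\iota\colon S\to n$ with $h_x(s)=s_{\iota(x)}$ for all $x\in\gamma(s^*)$.

The functions $\ell_2$ and $s\circ\iota\circ\ell_1$ agree on $\gamma(z(s))$. Consequently
\[
g(s)=T(\ell_2)g(z(s))=T(s)T(\iota)T(\ell_1)g(z(s))=T(s)T(\iota)g(s^*),
\]
and we may take $\sigma=T(\iota)g(s^*)$.
\end{proof}

\end{document}
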